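# Conformal arc-length and the half-dimensional measure of osculating circles for $C^2$ curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langevin and O'Hara proved that the conformal arc-length of a smooth curve in $\mathbb R^2$ or $\mathbb R^3$ is $12^{1/4}$ times the ½-dimensional measure of its curve of osculating circles. That measure involves only two derivatives. We identify it for every $C^2$ curve in $\mathbb R^n$ for which it exists and is finite: up to the same factor, it is the limit of the conformal arc-lengths of the mollified curves. In the plane it is always absolutely continuous, so the Langevin–O'Hara formula holds whenever both sides are defined. In space the formula can fail, even if the curvature vector is arbitrarily close to being Lipschitz. In every dimension, the measure exists and the formula holds if the curvature vector has bounded variation.

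## 1. Introduction

### Definitions

Let $n\ge2$. Let $x:[0,\ell]\to\mathbb R^n$ be a unit-speed curve whose tangent $T=x'$ is Lipschitz. We fix an everywhere defined bounded curvature vector $k$, with $k\perp T$ everywhere and $k=T'$ almost everywhere. For a $C^2$ curve we always take $k=x''$. If $k$ is differentiable a.e., the *conformal arc-length* is
$$\rho(x)=\int_0^\ell |(k')^\perp|^{1/2}\,ds ,$$
where $\perp$ denotes the component normal to $T$. For $n=3$ the integrand is $(\kappa'^2+\kappa^2\tau^2)^{1/4}$.

Write Minkowski space as $\mathbb R^n\oplus\operatorname{span}(e_0,e_\infty)$, where $e_0,e_\infty$ are null and $\langle e_0,e_\infty\rangle=-1$. Put
$$X_0=e_0+x+\tfrac12|x|^2e_\infty,\qquad X_1=T+(x\cdot T)e_\infty,\qquad X_2=k+(1+x\cdot k)e_\infty .$$
As in [LO], the oriented osculating circle is the unit 3-vector $\gamma=X_0\wedge X_1\wedge X_2$. The product on 3-vectors is
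$$\langle u_0\wedge u_1\wedge u_2,\,v_0\wedge v_1\wedge v_2\rangle=-\det\langle u_i,v_j\rangle,$$
and $\|v\|=|\langle v,v\rangle|^{1/2}$. The *½-dimensional measure* is
$$L^{1/2}(\gamma)=\lim\sum_i\|\gamma(s_{i+1})-\gamma(s_i)\|^{1/2},\tag{1}$$
where the limit is over all partitions of $[0,\ell]$ with mesh tending to $0$. We say that it *exists* if the limit exists and is finite. It is Möbius invariant, so curves in $S^n$ are covered by stereographic projection.

### Previous results

Conformal arc-length goes back to Pick in the plane and to Liebmann [Li] in higher dimensions. The main theorem of Langevin and O'Hara [LO] is the formula
$$\rho(x)=12^{1/4}L^{1/2}(\gamma)\tag{2}$$
for $n=2,3$. They obtain the limit (1) by Taylor expansion, assuming that $\gamma$, which already contains $x''$, is piecewise $C^4$.

Langevin, O'Hara and Sakata [LOS] went on to express conformal curvature and torsion through osculating circles and spheres. Salvai [Sa] proved a centro-affine analogue. Dorn [D] recovered the conformal invariants of smooth space curves from inscribed circular polygons. For related work on invariant arc-lengths and distance functions in the plane, see [Bo, BB]. To my knowledge, (2) has previously been treated only for smooth curves.

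### New results

A *mollifier* is a function $\varphi:\mathbb R\to\mathbb R$ of bounded variation that vanishes outside $[0,1]$ and has integral $1$. We write
$$g_h(s)=\int_0^1\varphi(u)\,g(s+hu)\,du .$$
If $x$ is $C^2$ and $h$ is small, then $x_h$ is a regular $C^3$ curve on $[0,\ell-h]$, so $\rho(x_h)$ is classically defined.

**Theorem A.** *Let $x$ be a $C^2$ curve in $\mathbb R^n$ for which $L^{1/2}(\gamma)$ exists. Then the limit (1) exists on every subarc and defines a finite non-atomic measure $\Lambda$ on $[0,\ell]$. Moreover:*

1. *For every mollifier,*
$$12^{1/4}L^{1/2}(\gamma)=\lim_{h\to0}\rho(x_h).$$
2. *If $k$ is differentiable a.e., the absolutely continuous part of $12^{1/4}\Lambda$ is $|(k')^\perp|^{1/2}ds$. Hence $\rho(x)\le12^{1/4}L^{1/2}(\gamma)$, with equality exactly when $\Lambda$ is absolutely continuous.*
3. *If $n=2$, then $\Lambda$ is absolutely continuous. Hence (2) holds for every $C^2$ plane curve for which both sides are defined.*

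Part 1 assumes no third derivative in any sense.

**Theorem B.** *If $k$ has bounded variation, with jumps and a Cantor part allowed, then $L^{1/2}(\gamma)$ exists and (2) holds, for every $n\ge2$.*

**Theorem C.** *Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing, with $\omega(h)/h\to\infty$ as $h\to0$. There are $C^2$ curves of length $1$ with $|k(t)-k(s)|\le C\omega(|t-s|)$, with $k$ differentiable a.e., and with $\rho(x)=0$, of each of the following kinds:*

1. *a curve in $\mathbb R^3$ for which $L^{1/2}(\gamma)$ exists and $12^{1/4}L^{1/2}(\gamma)=1$;*
2. *a curve in $\mathbb R^2$ for which the sums in (1) stay bounded but do not converge.*

So Theorem A(3) holds only in dimension $2$. In Theorem B, bounded variation cannot be replaced by any such modulus of continuity, or by finite $p$-variation for any $p>1$. The existence hypothesis in Theorem A cannot be dropped either. We do not characterize the $C^2$ curves for which the limit exists.

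The main work is in Theorem A. The distances between osculating circles determine the inner products of curvature increments over disjoint intervals. These increments lie in $\mathbb R^{n-1}$, and the resulting rank bound forces rescaled limits of $\Lambda$ to be piecewise algebraic of bounded degree. This replaces the missing Taylor expansion.

## 2. Reduction to a quadratic interval function

We use Bishop's parallel frame [Bi]. The skew-symmetric linear equation $\nu'=(\nu\cdot T)k-(\nu\cdot k)T$ is solved by $T$. It therefore has Lipschitz solutions $\nu_1,\dots,\nu_{n-1}$ that complete $T$ to an orthonormal frame. Put $z_i=k\cdot\nu_i$ and $z=(z_i)\in\mathbb R^{n-1}$. Then, a.e.,
$$T'=\sum z_i\nu_i,\qquad \nu_i'=-z_iT. \tag{3}$$
The function $z$ is continuous, of bounded variation, or differentiable a.e. exactly when $k$ is. In the last case $|(k')^\perp|=|z'|$ a.e. Conversely, solving (3) shows that every continuous $z$ comes from a $C^2$ curve.

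For $I=[s,t]$ write $\Delta_Iz=z(t)-z(s)$, and let $\operatorname{osc}_Iz$ be the diameter of $z(I)$. Define
$$R_2=\Delta_Iz,\qquad R_1=\int_s^t(z(u)-z(s))\,du,\qquad R_0=\int_s^t(t-u)(z(u)-z(s))\,du,$$
$$Q(I)=Q(s,t)=2R_0\cdot R_2-|R_1|^2,\qquad q(I)=|Q(I)|^{1/4},\qquad a(I)=(|I|\operatorname{osc}_Iz)^{1/2}.$$
Directly from the definitions,
$$q(I)\le2a(I).\tag{4}$$
Also, if $|z(u)-z(s)-(u-s)w|\le\eta|I|$ on $I$ for some vector $w$, then
$$Q(I)=|I|^4\left(\tfrac1{12}|w|^2+O(\eta|w|+\eta^2)\right).\tag{5}$$

**Lemma 1.** *Let $I=[s,t]$ have small length $h$, and put $m=\operatorname{osc}_Iz+h^2$. Then*
$$\langle\gamma(t)-\gamma(s),\gamma(t)-\gamma(s)\rangle=-Q(I)+O(h^4m),$$
*with constants depending only on $n$ and $\sup|k|$.*

*Proof.* Translate so that $x(s)=0$. The Gram matrix of $X_0,X_1,X_2$ and its inverse are
$$\Gamma=\begin{pmatrix}0&0&-1\\0&1&0\\-1&0&|k|^2\end{pmatrix},\qquad \Gamma^{-1}=\begin{pmatrix}-|k|^2&0&-1\\0&1&0\\-1&0&0\end{pmatrix}.$$
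Put $c=\langle\gamma(s),\gamma(t)\rangle$. The matrix $\langle X_i(s),X_j(t)\rangle$ equals $\Gamma+O(h)$, except for its bottom right entry, which is bounded. Hence $c=1+O(h)$.

Let $W$ be the span of the $X_j(s)$. The vectors $\eta_i=\nu_i(s)+z_i(s)e_0$ form an orthonormal basis of $W^\perp$. Put $Y_j(u)=(\langle\eta_i,X_j(u)\rangle)_i\in\mathbb R^{n-1}$. Then $Y_0'=Y_1$, $Y_1'=Y_2$ a.e., $Y_j(s)=0$, and
$$Y_2(u)_i=\nu_i(s)\cdot k(u)-z_i(s)\big(1+x(u)\cdot k(u)\big).$$
By (3), $\nu_i(s)\cdot\nu_j(u)=\delta_{ij}+O(h^2)$. Since $x(u)=(u-s)T(u)+O(h^2)$, we also have $x(u)\cdot k(u)=O(h^2)$. Thus $Y_2(u)=z(u)-z(s)+O(h^2)$. Integrating gives
$$Y_j(t)=R_j+O(h^{4-j}),\qquad Y_j(t)=O(h^{2-j}m).$$

From now on evaluate at $t$, and let $H=(Y_i\cdot Y_j)$. The projections of the $X_j(t)$ to $W$ have Gram matrix $\Gamma-H$ and wedge product $c\,\gamma(s)$. Hence
$$c^2=-\det(\Gamma-H)=\det(1-\Gamma^{-1}H).$$
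In the rescaled basis $X_0/h,X_1,hX_2$, the matrix $\Gamma^{-1}$ is bounded and $H=O(h^2m^2)$. Therefore
$$c^2=1+|k|^2|Y_0|^2+2Y_0\cdot Y_2-|Y_1|^2+O(h^4m^4)=1+Q(I)+O(h^4m).$$
Since $c>0$ and $Q(I)=O(h^2m^2)$, we get $2-2c=-Q(I)+O(h^4m)$. ∎

It follows that the sum in (1) differs from $\sum q(I_i)$ by at most $C\sum|I_i|(\operatorname{osc}_{I_i}z+|I_i|^2)^{1/4}$. This tends to $0$ with the mesh if $z$ is continuous. It also does so if $z$ has bounded variation, because Hölder's inequality gives
$$\sum|I_i|(\operatorname{osc}_{I_i}z)^{1/4}\le\ell^{3/4}(\text{mesh}\cdot\operatorname{Var}z)^{1/4}.$$
**In all three theorems we may therefore replace the sums in (1) by $\sum q(I_i)$.**

### Proof of Theorem B

Take any sequence of partitions with mesh tending to $0$. To each associate the step function $\psi$ equal to $q(I_i)/|I_i|$ on $I_i$. The function $z$ is differentiable a.e., so (5) gives $\psi\to12^{-1/4}|z'|^{1/2}$ a.e. By (4),
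$$\int\psi^2\le4\sum\operatorname{osc}_{I_i}z\le4\operatorname{Var}z .$$
The functions $\psi$ are thus uniformly integrable, and $\sum q(I_i)=\int\psi\to12^{-1/4}\rho(x)$. ∎

### Mollification

For continuous $g$, the function $g_h$ is $C^1$, and
$$g_h'(s)=-\frac1h\int_{[0,1]}\big(g(s+hu)-g(s)\big)\,d\varphi(u),\qquad-\int_{[0,1]}u\,d\varphi(u)=1.\tag{6}$$
Here $d\varphi$ is the distributional derivative of $\varphi$ on $\mathbb R$.

**Lemma 2.** *If $x$ is $C^2$, then $\rho(x_h)=(1+O(h))\int_0^{\ell-h}|z_h'|^{1/2}ds+o(1)$.*

*Proof.* Put $y=x_h$ and $v=|y'|$. Uniformly in $s$, we have $y'=T+O(h)$ and $y''=k+o(1)$. So $v=1+O(h)$, $v'=o(1)$, and the curvature vector $k_y$ of $y$ is bounded.

Let $w_y$ be the normal component of the derivative of $k_y$ with respect to arc-length on $y$. Differentiating $y''=v'y'/v+v^2k_y$ gives
$$v^3w_y=(y''')^\perp-3vv'k_y,$$
where $\perp$ now refers to $y'$.

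By (3), $\nu_i(s+hu)-\nu_i(s)=O(h)T(s)+O(h^2)$. Applying (6) to $k=\sum z_i\nu_i$ gives
$$y'''=\sum_i(z_h')_i\,\nu_i+O(1)\,T+O(h).$$
Hence $|w_y|=(1+O(h))|z_h'|+o(1)$ uniformly. Now use $\rho(y)=\int|w_y|^{1/2}v\,ds$. ∎

## 3. Local estimates

In this section, $z$ is any continuous $\mathbb R^{n-1}$-valued function and $\Lambda$ is any finite non-atomic positive measure on a compact interval $I$. With suprema over closed subintervals, define
$$e(I)=\sup_{J\subset I}|q(J)-\Lambda(J)|,\qquad b(I)=\sup_{J\subset I}\Big|\Lambda(J)-\frac{|J|}{|I|}\Lambda(I)\Big| .$$
Note that $b(I)\le\Lambda(I)$. Let $\sigma=-1$ if $Q(I)<0$, and $\sigma=1$ otherwise. For $s<t$ put
$$G(s,t)=G(t,s)=\left(\frac{\Lambda([s,t])}{t-s}\right)^2 .$$
Constants $C$ depend only on $n$ and $\varphi$. Constants $C_N$ may also depend on $N$.

**Lemma 3.** *For disjoint closed intervals $A,B\subset I$ at distance $\delta$,*
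$$\Big|\Delta_Az\cdot\Delta_Bz-12\sigma\int_A\!\int_BG\,d\Lambda\,d\Lambda\Big|\le C\delta^{-2}\,e(I)\big(\Lambda(I)+e(I)\big)^3 .$$

*Proof.* Write $e=e(I)$ and $D(s,t)=Q(s,t)-\sigma\Lambda([s,t])^4$. We first show that
$$|D|\le17e(\Lambda(I)+e)^3.\tag{7}$$
Let $J=[s,t]$. If $\Lambda(J)\le e$, then $q(J)\le2e$, and (7) follows. If $\Lambda(J)>e$, then $Q$ is nonzero on every interval between $J$ and $I$. By continuity $Q(J)$ has sign $\sigma$. So $|D|=|q(J)^4-\Lambda(J)^4|\le4e(\Lambda(I)+e)^3$.

Suppose that $A$ lies to the left of $B$. It suffices to bound the left side of the lemma by $9\delta^{-2}\sup_{A\times B}|D|$. For this, keep $\sigma$ fixed and approximate $z$ and the distribution function of $\Lambda$ uniformly. We may then assume that both are smooth. In that case
$$Q(s,t)=\frac12\int_s^t\!\!\int_s^t(u-v)^2\,z'(u)\cdot z'(v)\,du\,dv .$$
With $K=(t-s)^{-2}$, and $\Lambda'$ the density of $\Lambda$, this gives
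$$-K\,\partial_s\partial_tD=z'(s)\cdot z'(t)-12\sigma G(s,t)\Lambda'(s)\Lambda'(t).$$
Integrate over $A\times B$, and integrate the left side by parts in both variables. This produces four corner terms, four edge integrals and one double integral. Each of $K_s,K_t,K_{st}$ has constant sign, and each of the nine terms is at most $\delta^{-2}\sup|D|$ in absolute value. ∎

**Lemma 4.** *Let $v_1,\dots,v_N\in\mathbb R^{n-1}$ and $c\in\mathbb R$. Suppose $|v_i\cdot v_j-c|\le\eta$ whenever $|i-j|\ge2$. Then $\big||v_i|^2-c\big|\le n\eta$ for all but at most $2n$ indices $i$.*

*Proof.* Otherwise there are $n+1$ exceptional indices of the same parity. On these indices the matrix $(v_i\cdot v_j-c)$ is strictly diagonally dominant, hence invertible. But its rank is at most $n$. ∎

In the next three lemmas, $I_1,\dots,I_N$ is the subdivision of $I$ into $N$ cells of equal length $h$.

**Lemma 5 (decay).** *For $N=16n^2$,*
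$$\sum_ia(I_i)\le\tfrac12a(I)+C\big(\Lambda(I)+e(I)\big).$$

*Proof.* Choose $A_i\subset I_i$ such that $v_i=\Delta_{A_i}z$ has length $\operatorname{osc}_{I_i}z$. Apply Lemma 3 with the zero measure in place of $\Lambda$. For $|i-j|\ge2$ it gives
$$|v_i\cdot v_j|\le Ch^{-2}\sup_{J\subset I}q(J)^4\le Ch^{-2}(\Lambda(I)+e(I))^4 .$$
By Lemma 4, all but $2n$ cells satisfy $a(I_i)^4=h^2|v_i|^2\le C(\Lambda(I)+e(I))^4$. The remaining cells contribute at most $2nN^{-1/2}a(I)=a(I)/2$. ∎

**Lemma 6 (flatness).** *For every $N$,*
$$\sum_ib(I_i)\le CN^{-1/2}a(I)+C_N\,e(I).$$

*Proof.* If $a(I)=0$, then $e(I)=\Lambda(I)$ and the claim is clear. Rescaling the variable or $z$ multiplies $q$ and $a$ by a common factor, and we can multiply $\Lambda$ by the same factor. So we may assume that $I=[0,1]$ and $a(I)=1$.

Take $C=C_0+1$, where $C_0=C_0(n)$ is found in Step 4. If no $C_N$ works for some $N$, there are pairs $(z^j,\Lambda_j)$ with
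$$\sum_ib_j(I_i)>(C_0+1)N^{-1/2}+j\,e_j(I).\tag{8}$$

*Step 1: a limit measure.* By (4), $\Lambda_j(J)\le2|J|^{1/2}+e_j(I)$. The left side of (8) is therefore at most $2+e_j(I)$, so $e_j(I)\to0$. Pass to a subsequence on which the sign $\sigma$ is constant and the distribution functions of $\Lambda_j$ converge uniformly. Their limit $F$ is continuous and nondecreasing, and $\Lambda=dF$ satisfies $\Lambda(J)\le2|J|^{1/2}$. By Lemma 3, for disjoint closed intervals $A,B$,
$$\Delta_Az^j\cdot\Delta_Bz^j\longrightarrow12\sigma\int_A\!\int_BG\,d\Lambda\,d\Lambda .\tag{9}$$
We will show that $\sum b(I_i)\le C_0N^{-1/2}$ for this limit measure. Since $b_j(I_i)\to b(I_i)$, that contradicts (8). We may assume $\Lambda\ne0$, so that its support $S$ is infinite.

*Step 2: an algebraic relation.* Take $2n$ distinct points $s_1,\dots,s_n,t_1,\dots,t_n$ of $S$. Surround them by small disjoint closed intervals $A_1,\dots,A_n,B_1,\dots,B_n$, each a neighbourhood of its point in $[0,1]$. The $n\times n$ matrix $(\Delta_{A_i}z^j\cdot\Delta_{B_l}z^j)_{i,l}$ is singular, because $z^j$ takes values in $\mathbb R^{n-1}$. Pass to the limit using (9), divide the rows by $\Lambda(A_i)$ and the columns by $\Lambda(B_l)$, and shrink the intervals. We obtain $\det G(s_i,t_l)=0$.

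Now fix $t_1,\dots,t_n$. The vectors $(G(s,t_l))_l$, for $s\in S\setminus\{t_1,\dots,t_n\}$, span a proper subspace of $\mathbb R^n$. Choose $(c_l)\ne0$ orthogonal to it, and put
$$P(s,y)=\sum_lc_l\,(y-F(t_l))^2\prod_{r\ne l}(s-t_r)^2 .$$
Then $P(s,F(s))=0$ for all $s\in S$. The polynomial $P$ is not zero, as one sees by setting $s=t_l$ with $c_l\ne0$.

*Step 3: $F$ is piecewise convex or concave.* Write $P=p_2(s)y^2+p_1(s)y+p_0(s)$ and $d=p_1^2-4p_0p_2$. Remove from $(0,1)$ the zeros of those among $p_0,p_1,p_2,d$ that do not vanish identically. Over each remaining interval, the zero set of $P$ consists of at most two disjoint analytic graphs.

The first and second derivatives of these graphs have the form $r_1+r_2\sqrt d$, where $r_1,r_2$ are rational functions of degree bounded in terms of $n$. Such a function either vanishes identically on the interval or has a bounded number of zeros there. Indeed, its zeros are zeros of $r_1^2-r_2^2d$, and if $r_1^2-r_2^2d\equiv0$ the function equals $0$ or $2r_1$. So, after removing a number of points bounded in terms of $n$, every branch $y(s)$ is monotone and either convex or concave.

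On one of the resulting intervals, $F$ is locally constant wherever its graph avoids the branches, since such points are not in $S$. We claim that $\{F=y\}$ is connected for each branch $y$.

If $y$ is nonincreasing, this holds because $F-y$ is monotone. Otherwise $y$ is strictly increasing. Suppose that $F-y$ vanishes at $\alpha<\beta$ and nowhere in between. The branches are disjoint, so $F$ is constant just to the right of $\alpha$ and just to the left of $\beta$. Thus $F-y$ is negative just to the right of $\alpha$ and positive just to the left of $\beta$. It must vanish in between, a contradiction. This proves the claim.

Each interval therefore splits into at most five pieces, on each of which $F$ is constant or equal to a branch. In total, $[0,1]$ splits into at most $K(n)$ intervals on each of which $F$ is convex or concave.

*Step 4: summation.* Put $\lambda_i=\Lambda(I_i)$, so that $\lambda_i\le2N^{-1/2}$. Suppose $I_{i-1}\cup I_i\cup I_{i+1}$ lies in one piece. Then all secant slopes of $F$ within $I_i$ lie between $N\lambda_{i-1}$ and $N\lambda_{i+1}$, so
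$$b(I_i)\le|\lambda_{i+1}-\lambda_{i-1}|.$$
The $\lambda_i$ are monotone within each piece, so these bounds telescope to at most $4N^{-1/2}$ per piece. There are at most $4(K(n)+1)$ other cells, and each has $b(I_i)\le\lambda_i\le2N^{-1/2}$. Hence $\sum b(I_i)\le C_0(n)N^{-1/2}$. ∎

For the last estimate, define
$$f([s,s+h])=12^{-1/4}\,h\,|z_h'(s)|^{1/2}.$$
By (6), $f(J)$ depends only on $z|_J$, and $f(J)\le Ca(J)$.

**Lemma 7 (identification).** *Put $\varepsilon=e(I)+b(I)$. For every $N$,*
$$\sum_i|f(I_i)-\Lambda(I_i)|\le CN^{-1/2}\big(a(I)+\Lambda(I)\big)+C_N\,\varepsilon .$$
*Moreover, if $Q(I)<0$, then $\Lambda(I)\le C\varepsilon$.*

*Proof.* Put $p=\Lambda(I)/|I|$ and $\lambda=ph=\Lambda(I)/N$. Then $\big|q(J)-p|J|\big|\le\varepsilon$ for all $J\subset I$. Apply Lemma 3 to the measure $p\,ds$. For $A\subset I_i$ and $B\subset I_j$ with $|i-j|\ge2$, it gives
$$\big|\Delta_Az\cdot\Delta_Bz-12\sigma p^4|A||B|\big|\le Ch^{-2}\varepsilon(N\lambda+\varepsilon)^3 .$$
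Write $I_i=[s_i,s_i+h]$ and $v_i=hz_h'(s_i)$. Take $A=[s_i,s_i+hu]$ and $B=[s_j,s_j+hu']$, and integrate against $d\varphi(u)\,d\varphi(u')$. By (6),
$$|v_i\cdot v_j-12\sigma p^4h^2|\le Ch^{-2}\varepsilon(N\lambda+\varepsilon)^3 .$$
Since $f(I_i)^4=h^2|v_i|^2/12$, Lemma 4 shows that all but $2n$ indices satisfy
$$|f(I_i)^4-\lambda^4|\le|f(I_i)^4-\sigma\lambda^4|\le C_N\,\varepsilon\max(\lambda,\varepsilon)^3.\tag{10}$$
For these indices, $|f(I_i)-\lambda|\le C_N\varepsilon$. If $\lambda>\varepsilon$, this follows from $|f^4-\lambda^4|\ge\lambda^3|f-\lambda|$. If $\lambda\le\varepsilon$, it holds because (10) gives $f(I_i)\le C_N\varepsilon$.

For each of the other indices, $f(I_i)+\lambda\le CN^{-1/2}a(I)+\Lambda(I)/N$. Finally, $|\Lambda(I_i)-\lambda|\le b(I)$ for all $i$. Summing proves the first assertion.

For the second, take $N=2n+1$, so that (10) holds for some $i$. With $\sigma=-1$ it gives $\lambda^4\le C\varepsilon\max(\lambda,\varepsilon)^3$. Hence $\lambda\le C\varepsilon$. ∎

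## 4. Proof of Theorem A

Put $L=L^{1/2}(\gamma)=\lim\sum q(I_i)$.

### The measure $\Lambda$

This is the standard argument for Burkill integrals (see [S]). Given $\eta>0$, choose $\delta$ so that all partitions of mesh at most $\delta$ have sums within $\eta$ of $L$. Consider two partitions, of mesh at most $\delta$, of the same finite union of intervals. They can be completed by a common partition of the complement, so their sums differ by at most $2\eta$. Thus the limit $\Lambda(J)$ exists on each subinterval $J$, and it is additive.

Let $J_i$ be non-overlapping intervals of length at most $\delta$. Refining them gives $|\sum(q(J_i)-\Lambda(J_i))|\le2\eta$. Treating the positive and negative terms separately, we get
$$\sum|q(J_i)-\Lambda(J_i)|\le4\eta .\tag{11}$$
By (4) and (11), $\Lambda(J)\to0$ uniformly as $|J|\to0$. So $\Lambda$ defines a non-atomic measure of mass $L$.

Extend $z$ continuously to $\mathbb R$ by constants, and extend $\Lambda$ by zero. Let $E(\delta)$ be the supremum of $\sum e(I_i)$ over finite families of non-overlapping intervals of length at most $\delta$. At most two intervals of a family contain $0$ or $\ell$ in their interior, and for these we use $e\le2a+\Lambda$. Together with (11), this gives
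$$E(\delta)\to0\qquad(\delta\to0).$$

### Parts 1 and 2

For a nonnegative interval function $g$, put
$$[g]_h=\sup_{\theta\in\mathbb R}\ \sum_{i\in\mathbb Z}g\big([\theta+ih,\theta+(i+1)h]\big).$$
Then $[\Lambda]_h=L$ and $[e]_h\le E(h)\to0$.

By Lemma 5, there is $h_0>0$ such that, with $N=16n^2$,
$$[a]_h\le\tfrac12[a]_{Nh}+C(L+1)\qquad\text{whenever }Nh\le h_0 .$$
The quantity $[a]_h$ is bounded for $h_0/N\le h\le h_0$. By iteration, $A_0:=\sup_{h\le h_0}[a]_h$ is finite.

Lemma 6 now gives $\limsup_{h\to0}[b]_h\le CN^{-1/2}A_0$ for every $N$. Hence
$$[b]_h\to0.\tag{12}$$
In the same way, Lemma 7 gives $\limsup_{h\to0}[\,|f-\Lambda|\,]_h\le CN^{-1/2}(A_0+L)$ for every $N$. So this limit is also $0$. Averaging over $\theta\in[0,h]$, we obtain
$$\int_{\mathbb R}\Big|12^{-1/4}|z_h'(s)|^{1/2}-\frac{\Lambda([s,s+h])}h\Big|\,ds\longrightarrow0.\tag{13}$$

Since $\Lambda$ has no atoms, $\int_0^{\ell-h}h^{-1}\Lambda([s,s+h])\,ds\to L$. Part 1 now follows from (13) and Lemma 2.

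For part 2, take $\varphi=\mathbf 1_{[0,1]}$. Then $z_h'(s)=(z(s+h)-z(s))/h\to z'(s)$ a.e. Also, $\Lambda([s,s+h])/h$ converges a.e. to the density of the absolutely continuous part of $\Lambda$. By (13), this density is $12^{-1/4}|z'|^{1/2}$.

### Part 3

Now $z$ is real-valued. We first prove the following.

**Claim.** *For $\Lambda$-a.e. $s$, we have $Q(I)>0$ for all sufficiently short nondegenerate closed intervals $I\ni s$.*

Let $U_\delta$ be the union of the nondegenerate closed intervals $I$ with $|I|\le\delta$ and $Q(I)=0$. Each of them has $\Lambda(I)\le e(I)$. The set $U_\delta$ differs from the union of their interiors by a countable set. Any compact subset of that open union is covered by two finite families of these intervals, each family non-overlapping. Therefore $\Lambda(U_\delta)\le2E(\delta)\to0$.

So for $\Lambda$-a.e. $s$, the function $Q$ does not vanish on short intervals containing $s$. These intervals form a connected family, so $Q$ has constant sign on them.

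Consider the points $s$ such that $Q(I)<0$ for all $I\ni s$ with $0<|I|<\delta$. For $h<\delta$, they are covered by those intervals of a grid of step $h$ on which $Q<0$. By the last assertion of Lemma 7, these intervals have total measure at most $C([e]_h+[b]_h)$. This tends to $0$ by (12), and the claim follows.

Next, $Q(I)>0$ forces $R_2=\Delta_Iz\ne0$. So for $\Lambda$-a.e. $s$, the difference $z(t)-z(s)$ has a constant nonzero sign on each side of $s$, for $t$ near $s$. The strict local extrema of $z$ form a countable set. Hence $\Lambda$ is concentrated on the countably many closed sets
$$S_J^\pm=\{s\in J:\ \pm(z(t)-z(s))(t-s)\ge0\ \text{ for all }t\in J\},$$
where $J$ is a closed interval with rational endpoints. The function $z$ is monotone on $S_J^\pm$. Moreover, $\operatorname{osc}_Iz=|\Delta_Iz|$ whenever both endpoints of $I$ lie in $S_J^\pm$.

Let $Z\subset S_J^\pm$ be compact and Lebesgue-null. Intersect $Z$ with the intervals of a grid of step $h$, and let $I_i$ be the convex hulls of the nonempty intersections. Then $\sum|I_i|\to0$ as $h\to0$, and $\sum\operatorname{osc}_{I_i}z\le\operatorname{osc}_Jz$. By (4) and the Cauchy–Schwarz inequality,
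$$\Lambda(Z)\le E(h)+2\sum a(I_i)\le E(h)+2\Big(\sum|I_i|\Big)^{1/2}(\operatorname{osc}_Jz)^{1/2}\longrightarrow0 .$$
By inner regularity, $\Lambda$ is absolutely continuous. ∎

## 5. Proof of Theorem C

Identify $\mathbb R^2$ with $\mathbb C$. We construct a complex martingale $w_j$ such that $|w_j|^{1/2}$ is also a martingale and generates a singular measure. The sign pattern $+,-,-,+$ is borrowed from Kahane's construction of singular measures [K].

### Construction

Put $\varepsilon_j=1/(3\sqrt j)$ for $j\ge1$. Since $4\varepsilon_j<2<2+2\varepsilon_j^2$, there is $\zeta_j\in\mathbb C$ with
$$|1+\zeta_j|=(1+\varepsilon_j)^2,\qquad|1-\zeta_j|=(1-\varepsilon_j)^2 .$$
The parallelogram law gives $|\zeta_j|^2=6\varepsilon_j^2+\varepsilon_j^4$. So $|\zeta_j|\le3\varepsilon_j\le1$.

Choose $1=\delta_0>\delta_1>\cdots$ so that, for $j\ge1$, we have $\delta_{j-1}/\delta_j\in4\mathbb N$ and
$$\omega(h)\ge2^jh\qquad\text{for }h\le\delta_j .$$
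Call the intervals $[i\delta_j,(i+1)\delta_j]\subset[0,1]$ the *$j$-cells*. Let $r_j$ take the values $1,-1,-1,1$ periodically on consecutive $j$-cells. Each $(j-1)$-cell consists of whole periods of $r_j$, so the $r_j$ are independent symmetric signs. The jumps of $r_j$ are at the odd multiples of $\delta_j$, so no two of the $r_j$ jump at the same point.

Define
$$w_j=\prod_{i\le j}(1+\zeta_ir_i),\qquad g_j=\prod_{i\le j}(1+\varepsilon_ir_i)=|w_j|^{1/2}.$$
The primitive $\int_0^s(w_{j+1}-w_j)$ vanishes at the endpoints of the $j$-cells. On each $j$-cell it is bounded by $3\varepsilon_{j+1}|w_j|\delta_{j+1}$. The same holds with $g$ in place of $w$. We also have $|w_{j+1}|\le2|w_j|$, $g_{j+1}\le2g_j$ and $\delta_{j+1}\le\delta_j/4$. So the uniform limits
$$z(s)=\lim\int_0^sw_j,\qquad M(s)=\lim\int_0^sg_j$$
exist, and on every $j$-cell
$$\Big|z(s)-\int_0^sw_j\Big|\le6\varepsilon_{j+1}|w_j|\delta_{j+1},\qquad\Big|M(s)-\int_0^sg_j\Big|\le6\varepsilon_{j+1}g_j\delta_{j+1}.\tag{14}$$
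The function $M$ is continuous and nondecreasing, with $M(0)=0$ and $M(1)=1$. Let $x$ be the $C^2$ curve in $\mathbb R^3$ determined by $z$ through (3).

### Regularity, and $\rho(x)=0$

Let $\delta_{j+1}<|I|\le\delta_j$. Then $I$ lies in the union of at most two adjacent $j$-cells. The values of $w_j$ on these cells differ in at most one factor, so their moduli have ratio at most $4$. By (14), for every $s\in I$ that is not a cell endpoint,
$$\operatorname{osc}_Iz\le C|w_j(s)|\,|I|.\tag{15}$$
Since $|w_j|\le2^j$, the function $z$ has modulus of continuity $C\omega$. The frame is Lipschitz, so the same is true of $k$.

The nonnegative martingale $g_j$ converges a.e. Because $\sum\varepsilon_i^2=\infty$,
$$\int_0^1g_j^{1/2}=\prod_{i\le j}\frac{\sqrt{1+\varepsilon_i}+\sqrt{1-\varepsilon_i}}2\le\prod_{i\le j}\Big(1-\frac{\varepsilon_i^2}8\Big)\longrightarrow0 .$$
By Fatou's lemma, $g_j\to0$ a.e., and so $w_j\to0$ a.e. By (15), $z$ is differentiable a.e. with $z'=0$. Thus $\rho(x)=0$.

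### The ½-dimensional measure

Fix a large $m$. Let $I=[s,t]$ lie in an $m$-cell, and take $j\ge m$ with $\delta_{j+1}<|I|\le\delta_j$. At most one factor of $w_j$ jumps in the interior of $I$, and its index exceeds $m$. So if $w$ is one of the values of $w_j$ in the interior of $I$, then throughout that interior
$$w_j=w\,(1+O(\varepsilon_m)),\qquad g_j=|w|^{1/2}(1+O(\varepsilon_m)).$$
By (14), for $u\in I$,
$$z(u)-z(s)=(u-s)w+O(\varepsilon_m|w||I|),\qquad\Delta_IM=|w|^{1/2}|I|\,(1+O(\varepsilon_m)).$$
Now (5) gives, with absolute constants,
$$12^{1/4}q(I)=(1+O(\varepsilon_m))\,\Delta_IM,\qquad a(I)\le C\,\Delta_IM.\tag{16}$$

In any partition, at most $1/\delta_m$ intervals fail to lie in an $m$-cell. Their contributions to $\sum q$, $\sum a$ and $\sum\Delta M$ tend to $0$ with the mesh. So the upper and lower limits of $12^{1/4}\sum q(I_i)$ are both $1+O(\varepsilon_m)$. Letting $m\to\infty$ proves part 1.

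### The plane curve

Consider the two plane curves with signed curvatures $\operatorname{Re}z$ and $\operatorname{Im}z$, and let $Q_1,Q_2$ and $q_1,q_2$ be their interval functions. Both curves have the required regularity, and both have $\rho=0$. By (4) and (16), their sums stay bounded as the mesh tends to $0$.

Suppose that the sums converged for both curves. By parts 2 and 3 of Theorem A, both limits would be $0$. But $Q=Q_1+Q_2$, so $q\le q_1+q_2$. This would give $\sum q(I_i)\to0$, contradicting part 1. So at least one of the two curves proves part 2. ∎

## References

- [BB] D. E. Barrett, M. Bolt, *Laguerre arc length from distance functions*, Asian J. Math. 14 (2010), 213–234.
- [Bi] R. L. Bishop, *There is more than one way to frame a curve*, Amer. Math. Monthly 82 (1975), 246–251.
- [Bo] M. Bolt, *Extremal properties of logarithmic spirals*, Beiträge Algebra Geom. 48 (2007), 493–520.
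- [D] H. Dorn, *Conformal invariants of curves via those for inscribed polygons with circular edges*, arXiv:2401.17854.
- [K] J.-P. Kahane, *Trois notes sur les ensembles parfaits linéaires*, Enseign. Math. 15 (1969), 185–192.
- [LO] R. Langevin, J. O'Hara, *Conformal arc-length as ½-dimensional length of the set of osculating circles*, Comment. Math. Helv. 85 (2010), 273–312; arXiv:0803.1060.
- [LOS] R. Langevin, J. O'Hara, S. Sakata, *Space of subspheres and conformal invariants of curves*, arXiv:1102.0344.
- [Li] H. Liebmann, *Beiträge zur Inversionsgeometrie der Kurven*, Sitzungsber. Bayer. Akad. Wiss., Math.-Phys. Kl. (1923).
- [S] S. Saks, *Theory of the Integral*, 2nd ed., 1937.
- [Sa] M. Salvai, *Centro-affine invariants and the canonical Lorentz metric on the space of centered ellipses*, arXiv:1611.02347.
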